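\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thmm}{Theorem}[section]
\newtheorem{corr}[thmm]{Corollary}
\newtheorem{lemm}[thmm]{Lemma}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SO}{\textnormal{SO}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The TH alternative]{The TH alternative for linear groups and for finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group satisfies the TH alternative if it is Haagerup or has an infinite subset with relative Property~(T). We show that a solvable normal subgroup of a linear group, over any field, contains such a subset as soon as the group acts on it through a non-amenable quotient. This proves the alternative for all linear semidirect products of a solvable group by a Haagerup group. We also show that linearity cannot be replaced by finite presentability. There is a finitely presented semidirect product of an abelian group by a cubulated hyperbolic group that is not Haagerup, although all its subsets with relative Property~(T) are finite. The question of Akemann and Walter thus has a negative answer among finitely presented groups.
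\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group, and consider nets of normalized positive definite functions on $G$ converging pointwise to~1. The group is \emph{Haagerup} if one such net consists of functions vanishing at infinity. A subset $X\subset G$ has \emph{relative Property~(T)} if all such nets converge uniformly on~$X$. An infinite subset of this kind is an obstruction to the Haagerup Property. Akemann and Walter \cite{AW} asked in 1981, in other terms, whether it is the only one. Following Cornulier \cite{C1}, we say that $G$ satisfies the \emph{TH alternative} if it is Haagerup or has an infinite subset with relative Property~(T).

The alternative is proved in \cite{C1} for lattices in products of connected Lie groups and $p$-adic algebraic groups. The starting point is that, in the ambient group, the part of the radical moved by the noncompact simple factors has relative Property~(T); see also \cite[Chap.~4]{CCJJV}. Resolutions then carry this to the lattice.

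An arbitrary linear group need not be such a lattice, and its abelian normal subgroups may have infinite rank. Burger's criterion \cite{Bur}, used for instance by Fern\'os \cite{Fer}, concerns finite-dimensional spaces over local fields. The theorems of Shalom \cite{Sha} and Kassabov \cite{Kas} allow general finitely generated rings, but use all the elementary matrices. In Section~\ref{sec:lin} we prove a statement that needs neither assumption. A \emph{linear} group is a subgroup of $\GL_d(K)$ for some field $K$, with the discrete topology.

\begin{thmm}\label{thm:lin}
Let $G$ be a linear group and $N$ a solvable normal subgroup. If $G/C_G(N)$ is not amenable, then there is an infinite subset $X\subset N$ such that $(G,X)$ has relative Property~(T).
\end{thmm}

Subsets cannot be replaced here by subgroups. Let $\Gamma\subset\SL_2(\Z[t])$ be generated by $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and its transpose. The theorem applies to $\Gamma\ltimes\Z[t]^2$. This group is residually torsion-free nilpotent, so no nontrivial subgroup has relative Property~(T). For weak amenability, an obstruction of similar shape was found by Ozawa \cite{Oz}.

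\begin{corr}\label{cor:split}
Let $G=\Lambda\ltimes N$ be a linear group, with $N$ solvable. Then $G$ is Haagerup if and only if $\Lambda$ is Haagerup and acts on $N$ through an amenable group. If $\Lambda$ satisfies the TH alternative, so does~$G$.
\end{corr}

Guentner, Higson and Weinberger \cite{GHW} proved that all subgroups of $\GL_2(K)$ are Haagerup. With their result we can treat the affine group, and complement the study of $\SO(4,1)$ made in \cite[\S4.6]{C1}.

\begin{corr}\label{cor:aff}
Let $G$ be a subgroup of $\GL_2(K)\ltimes K^2$, or of the similarity group of $\R^n$ with $n\le4$, and let $T$ be its subgroup of translations. If $G$ acts on $T$ through an amenable group, then $G$ is Haagerup. Otherwise an infinite subset of $T$ has relative Property~(T) in~$G$. Every non-dense subgroup of $\SO_0(4,1)$ satisfies the TH alternative.
\end{corr}

\begin{corr}\label{cor:red}
If the TH alternative fails for some linear group, then it fails for a linear group whose solvable radical is central.
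\end{corr}

The proof of Theorem~\ref{thm:lin} replaces the projective space in Burger's criterion by a compact space of seminorms on a ring of matrices. The set $X$ comes from the powers of a single scalar~$f$. If these powers do not have relative Property~(T), a stopping time argument produces an invariant measure on seminorms of exponential growth. A computation of Lyapunov exponents shows that no such measure exists. In characteristic zero, $f$ has to be small at all unitary specializations of the group, and we obtain it from Thom's almost laws \cite{Thom}.

\medskip

Section~\ref{sec:fp} shows that the linearity assumption in Corollary~\ref{cor:split} is essential, even among finitely presented groups.

\begin{thmm}\label{thm:fp}
There exist a hyperbolic group $\Lambda$ with the Haagerup Property and a $\Lambda$-set $\X$ such that the wreath product $W=\Lambda\ltimes(\Z/2\Z)^{(\X)}$ has the following properties.
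\begin{enumerate}
\item $W$ is finitely presented.
\item $W$ is not Haagerup.
\item Every subset of $W$ with relative Property~(T) is finite.
\end{enumerate}
\end{thmm}

This answers \cite[Questions 2.1.2 and 2.1.5]{C1} with a finitely presented group. Tessera \cite{Tes} showed that the failure of the Haagerup Property is always witnessed by a sequence of probability measures going to infinity. For $W$ these measures cannot be chosen to be Dirac masses. The analogous problem for coarse embeddings was solved by Arzhantseva and Tessera \cite{AT}.

The first permutational wreath products of Haagerup groups that are not Haagerup are due to Chifan and Ioana \cite{CI}. We use their observation that spectral measures only see the image of $\Lambda$ in $\mathrm{Sym}(\X)$. We also use the criterion of \cite{C2} for finite presentability, and product measures built from functions of small Dirichlet energy, as in \cite{JS}.

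We do not know whether the TH alternative holds for all linear groups, or for all hyperbolic groups.

\section{Measures on the dual of a module}

All groups are discrete. Let $\Gamma$ be a countable group acting on a countable abelian group $A$. A sequence $(\mu_i)$ of probability measures on $\widehat A$ is \emph{admissible} if it converges weakly to the Dirac mass at the trivial character, and $\|\gamma\mu_i-\mu_i\|\to0$ for every $\gamma\in\Gamma$. We call a subset $X\subset A$ \emph{rigid} if $\widehat{\mu_i}\to1$ uniformly on $X$ for every admissible sequence. Homomorphisms of $\Gamma$-modules send rigid subsets to rigid subsets. The next lemma is standard; see \cite{Bur,CI,CT}.

\begin{lemm}\label{lem:dual}
Let $A$ be an abelian normal subgroup of a countable group $G$, and let $\Gamma\subset G$ act on $A$ by conjugation.
\begin{enumerate}
\item If $X\subset A$ is rigid, then $(G,X)$ has relative Property~(T). The converse holds if $G=\Gamma\ltimes A$.
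\item If $G$ is Haagerup, there is an admissible sequence such that each $\widehat{\mu_i}$ vanishes at infinity.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\mu$ be the spectral measure, with respect to $A$, of a unit vector $\xi$ in a unitary representation $\pi$ of~$G$. Then $\|\gamma\mu-\mu\|\le2\|\pi(\gamma)\xi-\xi\|$. So a sequence of normalized positive definite functions tending to~1 restricts on $A$ to the Fourier transforms of an admissible sequence. This gives (2) and the first half of~(1).

Conversely, let $(\mu_i)$ be admissible and let $m$ be a quasi-invariant probability measure dominating all the $\mu_i$. The vectors $(d\mu_i/dm)^{1/2}$ are almost invariant for the natural representation of $\Gamma\ltimes A$ on $L^2(m)$, and their coefficients restrict to~$\widehat{\mu_i}$.
\end{proof}

\section{Relative Property (T) in linear groups}\label{sec:lin}

\subsection{The ring of eigenvalues}

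Let $K$ be an algebraically closed field. Let $\Gamma\subset\SL_n(K)$ be a finitely generated group containing a non-abelian free subgroup. We assume that $\Gamma$ has a finite subset $H$ such that
\begin{equation}\label{eq:H}
H\text{ is not contained in a union of two proper subspaces of }\mathrm M_n(K).
\end{equation}
In particular $H$ spans $\mathrm M_n(K)$. The main case of Theorem~\ref{thm:lin} is the following.

\begin{prop}\label{prop:core}
Every nonzero countable $\Gamma$-invariant additive subgroup $A\subset K^n$ contains an infinite rigid subset.
\end{prop}

Fix a finite symmetric generating set $S$ of $\Gamma$ containing $H\cup\{1\}$. Given a finite set $\Omega$ with $S^{2n}\subset\Omega\subset\Gamma$, let $U=U_\Omega\subset K^*$ be the group generated by the eigenvalues of the elements of~$\Omega$. Let $R=R_\Omega$ be the ring generated by these eigenvalues. It contains $U$ because determinants are equal to~1. Let $k$ be the fraction field of $R$, and let $\A\subset\mathrm M_n(K)$ be the $R$-span of~$\Gamma$. We let $\Gamma$ act on $\A$ by left multiplication.

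We use two facts on polynomial identities; see \cite{Row}. The first is Shirshov's theorem, in the following form: an $R$-subalgebra of $\mathrm M_n(K)$ generated by a finite set is a finitely generated $R$-module, provided all products of at most $2n$ generators are integral over~$R$. The second is that the Capelli polynomial
$$c(x;y)=\sum_{\pi}\operatorname{sgn}(\pi)\,y_0x_{\pi(1)}y_1\cdots x_{\pi(n^2)}y_{n^2}$$
does not vanish identically on $\mathrm M_n(K)$. Its use in the next proof is Razmyslov's trace absorption argument.

\begin{lem}\label{lem:ring}
The $R$-module $\A$ is finitely generated, and $k\A$ is a central simple $k$-algebra of dimension~$n^2$. As a $\Gamma$-module, $\A$ embeds in a finite power of~$A$.
\end{lem}

\begin{proof}
Finite generation follows from Shirshov's theorem. Choose a basis $(h_i)$ of $\mathrm M_n(K)$ inside~$H$. The trace form is nondegenerate, and all elements of $S^3$ have their trace in~$R$. So $1$ and the elements $sh_i$, for $s\in S$, have their coordinates in~$k$. Hence $(h_i)$ is a $k$-basis of $k\A$, and $K\otimes_kk\A=\mathrm M_n(K)$. This proves the second assertion.

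Let $L_g$ be left multiplication by $g$ on $\mathrm M_n(K)$. Let $R_0\subset R$ be the ring generated by the coefficients of the polynomials $\det(\lambda-L_g)$, $g\in\Omega$, and let $k_0$ be its fraction field. The generators of $R$ are integral over $R_0$, so $\A$ is a finitely generated $R_0$-module.

Let $I$ be the additive group generated by the values of $c$ on~$\Gamma$. It is nonzero, since $c$ is multilinear and $\Gamma$ spans $\mathrm M_n(K)$. Also $\Gamma I=I$. As $c$ is alternating in the variables $x_i$, we have
$$c\bigl((\lambda-g)x_1,\dots,(\lambda-g)x_{n^2};y\bigr)=\det(\lambda-L_g)\,c(x;y).$$
Comparing coefficients gives $R_0I\subset I$. Since $A$ spans $K^n$, there is $v\in A$ such that $M=Iv$ is nonzero. Then $M\subset A$, and $M$ is a module over the $R_0$-span $\A_0$ of~$\Gamma$.

The finite-dimensional algebra $k_0\A_0$ is prime, because it spans $\mathrm M_n(K)$. It is therefore simple, and its module $k_0\A$ embeds in $(k_0M)^m$ for some~$m$. After multiplication by a nonzero element of $R_0$, this embedding sends $\A$ into~$M^m$.
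\end{proof}

\begin{lem}\label{lem:d}
There is a nonzero $d\in R$ with the following property. For every $g\in\Omega$, every eigenvalue $\alpha$ of $g$, and every subset $H'\subset H$ spanning $\mathrm M_n(K)$, there are elements $c_h\in\A$ such that
$$d\alpha^j=\sum_{h\in H'}(hgh^{-1})^j\,c_h\qquad\text{for all }j\in\Z.$$
\end{lem}

\begin{proof}
Extend the homomorphism $k[g]\to k$, $g\mapsto\alpha$, to a linear form $\ell$ on~$k\A$. The algebra $k\A$ is central simple and spanned by $H'$. So each of its linear endomorphisms has the form $x\mapsto\sum_{h\in H'}hxh^{-1}c'_h$ with $c'_h\in k\A$. Apply this to $x\mapsto\ell(x)1$, and take $x=g^j$. Finally let $d$ be a common denominator for the finitely many elements $c'_h$ so obtained.
\end{proof}

\begin{lem}\label{lem:f}
For a suitable choice of $\Omega$, there is a nonzero $f\in dR$, not a root of unity, that satisfies a relation
\begin{equation}\label{eq:f}
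qf=\sum_{u\in U}n_uu,\qquad q\ge1,\quad q,n_u\in\Z,\quad\sum|n_u|\le q/4.
\end{equation}
\end{lem}

\begin{proof}
In characteristic $p$, every element satisfies (\ref{eq:f}) with $q=p$. As $\A$ is infinite, so is $R$. Thus $R$ has an element $r$ that is transcendental over $\mathbf F_p$, and one of $d$ and $dr$ is suitable.

Suppose that the characteristic is zero. By Lemma~\ref{lem:ring}, there are $e_1,\dots,e_D\in\Gamma$ whose span over $R_{S^{2n}}$ contains~$\Gamma$. Thom \cite[Corollary 1.2]{Thom} proved that for every $\eps>0$, there is a nontrivial word in two letters all of whose values on $\mathrm U(D)$ are within $\eps$ of the identity in operator norm. Take $\eps=1/(2nD)$ and evaluate this word on two free elements of $\Gamma$. We get $w\ne1$. Choose $\gamma\in\Gamma$ such that
$$f_1=\tr(w\gamma)-\tr(\gamma)\ne0.$$
We only consider sets $\Omega$ containing $\gamma$ and $w\gamma$, so that $f_1\in R_\Omega$. Let $\Sigma_\Omega$ be the compact set of ring homomorphisms $R_\Omega\to\C$ sending $U_\Omega$ into the unit circle.

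We claim that for some $\Omega$ we have $|x(f_1)|<1$ for all $x\in\Sigma_\Omega$. Otherwise, by compactness, there is a homomorphism $x:\bigcup_\Omega R_\Omega\to\C$ sending all eigenvalues into the unit circle, with $|x(f_1)|\ge1$. The function $\theta=x\circ\tr$ on $\Gamma$ is bounded by~$n$. Its translates $\theta(g\,\cdot)$ lie in the span of the $\theta(e_i\,\cdot)$. On this space, of dimension at most $D$, translations preserve the supremum norm. Hence they preserve a Hilbert norm lying between $\|\cdot\|_\infty$ and $D\|\cdot\|_\infty$. It follows that $|x(f_1)|=|\theta(w\gamma)-\theta(\gamma)|\le D\eps n=1/2$, a contradiction.

Fix $\Omega$ as in the claim, and let $J$ be the kernel of the map from the group ring $\Z[U]$ onto~$R$. The Banach algebra $\ell^1(U)/\overline{\C J}$ has spectrum $\Sigma_\Omega$. By the spectral radius formula, the image of $df_1^m$ in it has norm less than $1/8$ for large~$m$. So a lift of $df_1^m$ to $\Z[U]$ is at distance less than $1/8$ from $\C J$, hence from $\R J$, hence from $\mathbf QJ$. Clearing denominators, we see that both $df_1^m$ and $2df_1^m$ satisfy (\ref{eq:f}). At most one of them is a root of unity.
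\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}

Fix $\Omega$ and $f$ as in Lemma~\ref{lem:f}. We show that the infinite set $\{f^j\mid j\ge0\}$ is rigid in~$\A$. This suffices: by Lemma~\ref{lem:ring} it embeds in $A^m$, and one of its projections to $A$ is infinite.

\medskip\noindent\emph{Step 1: a norm on the dual.}
Write $\widehat\A=\mathrm{Hom}(\A,\R/\Z)$. This is a right $\A$-module, by $(\chi a)(x)=\chi(ax)$. Let $|\cdot|$ denote both the distance to $0$ in $\R/\Z$ and a word length on~$U$. Fix a finite generating set $B\ni1$ of the $R$-module $\A$, and put
$$\|\chi\|=\max_{u\in U,\ b\in B}2^{-|u|}\,|\chi(ub)|.$$
This function is continuous and subadditive. Since $UB$ generates $\A$ additively, for each $a\in\A$ there is $C_a\ge1$ such that $\|\chi a\|\le C_a\|\chi\|$ for all~$\chi$. Moreover, for $l\ge1$,
\begin{equation}\label{eq:exp}
\|\chi\|\le\max\Bigl(2^{-l}\max_{|u|\le l}\|\chi u\|,\ q^{-l}\|\chi q^l\|\Bigr)\qquad\text{if }\|\chi\|\le\tfrac12(2q)^{-l}.
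\end{equation}
Indeed, let $(u,b)$ realize $\|\chi\|$. If $|u|\ge l$, let $u'$ be the product of the first $l$ letters of a shortest word for $u$. Then $\|\chi u'\|\ge2^l\|\chi\|$. If $|u|<l$, then $|\chi(ub)|\le q^{-l}/2$, so that $|\chi(q^lub)|=q^l|\chi(ub)|$.

\medskip\noindent\emph{Step 2: a space of seminorms.}
Let $P$ be the set of functions $p:\A\to\R_+$ such that
$$p(0)=0,\quad p(1)=1,\quad p(a\pm b)\le p(a)+p(b),\quad p(ab)\le C_b\,p(a)$$
for all $a,b\in\A$. It is compact and metrizable for pointwise convergence. The group $\Gamma U$ acts continuously on the right, by $(p\cdot g)(a)=p(ga)/p(g)$. Let $P_0\subset P$ be the closed invariant subset defined by the conditions
\begin{gather}
p(a)\le2p(af),\label{eq:P1}\\
p(a)\le\max\Bigl(2^{-l}\max_{|u|\le l}p(au),\ q^{-l}p(aq^l)\Bigr),\label{eq:P2}
\end{gather}
for all $a\in\A$ and $l\ge1$.

Let $L\ge1$ bound the lengths of the elements $u$ occurring in (\ref{eq:f}). For $p\in P_0$ we have
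$$p(q^l)\le2^lp((qf)^l)\le(q/2)^l\max_{|u|\le Ll}p(u).$$
So (\ref{eq:P2}), applied with $a=1$, gives
\begin{equation}\label{eq:growth}
\max_{|u|\le Ll}p(u)\ge2^l\qquad(p\in P_0,\ l\ge1).
\end{equation}

\medskip\noindent\emph{Step 3: there is no $\Gamma$-invariant probability measure on $P_0$.}
Suppose that there is one. Since $U$ is abelian and commutes with $\Gamma$, there is then a $\Gamma U$-invariant probability measure $\nu$ on~$P_0$. For $g\in\Gamma U$, the numbers $\log p(g^j)$ are the Birkhoff sums of the bounded function $p\mapsto\log p(g)$. So the limit
$$\lambda_p(g)=\lim_{j\to\pm\infty}\frac1j\log p(g^j)$$
exists almost everywhere and in $L^1(\nu)$, with the same value in both directions.

Let $u,v\in U$. The ratio $p(vu^j)/p(u^j)$ is bounded above and below, so $\lambda_{p\cdot v}(u)=\lambda_p(u)$. Divide the identity
$$\log p((uv)^j)=\log p(v^j)+\log\,(p\cdot v^j)(u^j)$$
by $j$ and pass to the limit in $L^1(\nu)$, using the invariance of~$\nu$. We find that for almost every $p$, the function $\lambda_p$ is a homomorphism on~$U$. Fix such a $p$, for which all the limits above exist.

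Let $g\in\Omega$. By (\ref{eq:H}), one of the two sets
$$H_-=\{h\in H\mid\lambda_p(hgh^{-1})\le0\},\qquad H_+=\{h\in H\mid\lambda_p(hgh^{-1})\ge0\}$$
spans $\mathrm M_n(K)$. Call it $H'$. Since $f\in dR$, Lemma~\ref{lem:d} and (\ref{eq:P1}) give a constant $C$ such that
$$p(\alpha^j)\le2p(\alpha^jf)\le C\sum_{h\in H'}p\bigl((hgh^{-1})^j\bigr)$$
for all $j\in\Z$ and all eigenvalues $\alpha$ of~$g$. If $H'=H_-$, let $j\to+\infty$: all the $\lambda_p(\alpha)$ are nonpositive. If $H'=H_+$, let $j\to-\infty$: they are all nonnegative. As $\det g=1$, they vanish in both cases. Thus $\lambda_p=0$ on~$U$.

Let $r$ be the number of generators of $U$. Fix $M\ge1$ and put $j=\lceil l/M\rceil$. Dividing exponents by $j$, we can write every $u$ with $|u|\le Ll$ as $u_0^ju_1$, where $|u_0|\le LM$ and $|u_1|\le rj$. Then $p(u)\le C^{rj}p(u_0^j)$, for a constant $C$ independent of $l$ and $M$. Here $u_0$ ranges over a finite set independent of $l$. Letting $l\to\infty$ in (\ref{eq:growth}), we obtain $\log2\le(r\log C)/M$. This is false for large~$M$.

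\medskip\noindent\emph{Step 4: a stopping time.}
For $m\ge0$ put
$$N_m(\chi)=\max_{0\le j\le m^3}2^j\|\chi f^j\|.$$
As $f$ is central, $N_m(\chi a)\le C_aN_m(\chi)$. For $t\in[1,2]$, let $m(\chi,t)$ be the least $m\ge1$ such that $N_m(\chi)\ge e^{tm^2}$, or $\infty$ if there is none. When $m=m(\chi,t)$ is finite, define $p_{\chi,t}\in P$ by
$$p_{\chi,t}(a)=N_m(\chi a)/N_m(\chi).$$
We record three properties as $\|\chi\|\to0$.

(a) We have $m(\chi,t)\to\infty$, uniformly in $t$, since each $N_m$ is continuous.

(b) For $\gamma\in\Gamma$, the Lebesgue measure of $\{t\mid m(\chi\gamma,t)\ne m(\chi,t)\}$ tends to~0. Indeed, for such a $t$, let $m$ be the smaller of the two values. Then $tm^2$ lies between $\log N_m(\chi)$ and $\log N_m(\chi\gamma)$. These two numbers differ by at most a constant depending on~$\gamma$. So $t$ lies in an interval of length $O(m^{-2})$, determined by $m$, $\chi$ and $\gamma$. By (a), the total length is bounded by a tail of a convergent series, which tends to~0. Note that if the two values are equal and finite, then $p_{\chi\gamma,t}=p_{\chi,t}\cdot\gamma$.

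(c) We have $\|\chi f^j\|\to0$, uniformly in $t$ and in $j\le m(\chi,t)^3$. For bounded $j$ this is clear. If $(m-1)^3<j\le m^3$ with $m\le m(\chi,t)$, then $N_{m-1}(\chi)\le e^{2m^2}$. Therefore
$$\|\chi f^j\|\le C_f^{3m^2}\,2^{-(m-1)^3}e^{2m^2},$$
which tends to 0 as $m\to\infty$.

\medskip\noindent\emph{Step 5: conclusion.}
Suppose that $\{f^j\}$ is not rigid. Then there are an admissible sequence $(\mu_i)$, integers $j_i\to\infty$ and $c>0$ such that
$$\mu_i\{\chi\mid|\chi(f^{j_i})|\ge c\}\ge c.$$
If $\chi$ is in this set and $(m-1)^3<j_i\le m^3$, then $N_m(\chi)\ge c\,2^{(m-1)^3}\ge e^{2m^2}$ for large~$i$. So $m(\chi,t)$ is finite for all~$t$.

Restrict $\mu_i\otimes dt$ to the set $\{m(\chi,t)<\infty\}$, and let $\nu_i$ be its image under $(\chi,t)\mapsto p_{\chi,t}$. The mass of $\nu_i$ is at least $c$ for large~$i$. Since $\|\chi\|\to0$ in $\mu_i$-probability, (b) and admissibility give $\|\nu_i\cdot\gamma-\nu_i\|\to0$ for all $\gamma\in\Gamma$. A weak limit point $\nu$ of $(\nu_i)$ is therefore a nonzero $\Gamma$-invariant measure on~$P$.

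We check that $\nu$ is carried by $P_0$. Let $m=m(\chi,t)$. We have $N_m(\chi)\ge1$ and $N_m(\chi a)\le\|\chi a\|+2N_m(\chi af)$. So $p_{\chi,t}$ satisfies (\ref{eq:P1}) up to an error $C_a\|\chi\|$. Next fix $a$ and~$l$. By (c), when $\|\chi\|$ is small we may apply (\ref{eq:exp}) to all the characters $\chi af^j$ with $j\le m^3$. Multiplying by $2^j$ and taking the maximum, we see that $p_{\chi,t}$ satisfies (\ref{eq:P2}). Hence each of the countably many conditions defining $P_0$ holds $\nu$-almost everywhere. This contradicts Step~3.\qed

\subsection{Solvable normal subgroups}

We use the following fact. Suppose that $N$ has a finite $G$-invariant series of normal subgroups, and that $G$ acts on each factor through an amenable group. Then $G$ acts on $N$ through an amenable group. Indeed, the automorphisms that preserve the series and are trivial on all its factors form a solvable group.

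\begin{proof}[Proof of Theorem \ref{thm:lin}]
We may suppose that $K$ is algebraically closed. The centralizer of $N$ is that of a finite subset of $N$ with the same linear span. Choose a finitely generated subgroup containing this subset and having non-amenable image in $G/C_G(N)$. Replacing $G$ by this subgroup, and $N$ by its intersection with it, we may suppose that $G$ is finitely generated. By the fact above, we may also pass to a subgroup of finite index, so that $G$ has connected Zariski closure.

Let $V_1,\dots,V_r$ be the composition factors of the $G$-module $K^d$. The Zariski closure of the image of $G$ in $\GL(V_i)$ is connected and irreducible. So it is reductive, and its solvable normal subgroups consist of scalars. Let $M\subset N$ be the subgroup acting trivially on all the~$V_i$. Then $G$ acts trivially on $N/M$.

Filter the block unitriangular group $M$ by the distance to the diagonal. The factors embed equivariantly in sums of spaces $\mathrm{Hom}(V_j,V_i)$. Refining by composition series of these, we obtain a $G$-invariant series $1=M_0\subset\dots\subset M_s=M$. Each $M_i/M_{i-1}$ embeds equivariantly in an irreducible rational representation $W_i$ of the Zariski closure of~$G$.

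Let $i$ be the least index such that $G$ acts on $M_i/M_{i-1}$ through a non-amenable group. Put $C=C_G(M_{i-1})$. The group $G/C$ is amenable, finitely generated, and linear with connected Zariski closure. By the Tits alternative \cite{Tits} it is solvable. So $C$ contains a derived subgroup $G^{(l)}$ with $l\ge1$.

The Zariski closure of the image of $G$ in $\GL(W_i)$ is reductive, with scalar centre. Its derived group $\mathbf S\subset\SL(W_i)$ is connected, perfect and irreducible on~$W_i$. The image of $G^{(l)}$ is Zariski dense in $\mathbf S$, and contains a non-abelian free group, again by \cite{Tits}. By Burnside's theorem and connectedness, no product of two nonzero linear forms on $\mathrm{End}(W_i)$ vanishes on~$\mathbf S$. Choose a finite subset $H$ of the image of $G^{(l)}$ such that every quadratic form vanishing on $H$ vanishes on~$\mathbf S$. Then $H$ satisfies (\ref{eq:H}). So there is a finitely generated subgroup $\Gamma\subset C$ to whose image Proposition~\ref{prop:core} applies. Note that $\Gamma$ fixes no nonzero vector of~$W_i$.

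The subgroup $Z=C\cap M_{i-1}$ is central in $C$, and $A=(C\cap M_i)/Z$ is an abelian normal subgroup of $C/Z$ embedded in~$W_i$. It is nonzero, because it contains the image of $[\Gamma,M_i]$. By Proposition~\ref{prop:core} and Lemma~\ref{lem:dual}, there is an infinite subset $Y\subset A$ such that $(C/Z,Y)$ has relative Property~(T). Let $\widetilde Y\subset C\cap M_i$ be its preimage. For $\gamma\in\Gamma$ put
$$X_\gamma=\{[\gamma,y]\mid y\in\widetilde Y\}\subset N.$$
The image of $X_\gamma$ in $W_i$ is $(\gamma-1)Y$. As $\Gamma$ has no nonzero fixed vector, this set is infinite for at least one $\gamma$ in a finite generating set.

It remains to see that $(C,X_\gamma)$ has relative Property~(T). By \cite[Theorem 2.3.2]{C1}, this can be tested on nets $\varphi\to1$ of coefficients $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$ of irreducible unitary representations. For these, $\pi(Z)$ consists of scalars, so $|\varphi|^2$ is a positive definite function on $C/Z$. Hence $|\varphi|\to1$ uniformly on $\widetilde Y$. In other words, $\pi(y)\xi$ is close to a scalar multiple of $\xi$, uniformly in $y\in\widetilde Y$. The scalar cancels in the commutator, so $\varphi\to1$ uniformly on~$X_\gamma$.
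\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:split}]
Let $\Lambda'$ be the image of $\Lambda$ in $\mathrm{Aut}(N)$. If $\Lambda'$ is not amenable, Theorem~\ref{thm:lin} applies. Otherwise $G$ embeds in the product of $\Lambda$ with the amenable group $\Lambda'\ltimes N$, so it is Haagerup if and only if $\Lambda$ is. Finally, a subset with relative Property~(T) in $\Lambda$ keeps this property in~$G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aff}]
The non-amenable case is Theorem~\ref{thm:lin}. Suppose that $G$ acts on $T$, hence on its linear span $E$, through an amenable group. The group $G/T$ is Haagerup by \cite{GHW}; for similarities, recall that $\SO(4)$ is covered by $\mathrm{SU}(2)\times\mathrm{SU}(2)$. In the case of $K^2$, either $E=0$ or $G$ is amenable. In the Euclidean case, $G$ acts on $\R^n/E^\perp$ through an amenable group $G'$, and embeds in $(G/T)\times G'$. So $G$ is Haagerup.

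Let $G\subset\SO_0(4,1)$ be non-dense. If its Zariski closure is reductive, then $G$ is Haagerup, by parts c) and d) of the proof of \cite[Theorem 4.6.1]{C1}. Otherwise the unipotent radical of this closure fixes a unique point at infinity. Then $G$ fixes this point, and is a group of similarities of~$\R^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:red}]
Let $G$ be a linear counterexample, $N$ its solvable radical, and $C=C_G(N)$. By Theorem~\ref{thm:lin}, $G/C$ is amenable. So $C$ is not Haagerup \cite[\S6.1]{CCJJV}, and is again a counterexample. Its solvable radical is normal in $G$, hence contained in $N$, hence central in~$C$.
\end{proof}

\section{A finitely presented counterexample}\label{sec:fp}

\subsection{The permutation group}\label{subs:perm}

Denote the coordinates on $\Z^3$ by $(v,x,y)$, and put $u=(1,0,0)$. We call $\ell=\Z u$ the \emph{axis} and $C=\{0\le x,y<v\}$ the \emph{cone}. We define five permutations of $\Z^3$.

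The first three are the identity outside the cone. They preserve each slice of the cone, identified with $(\Z/v\Z)^2$, and act on it by
$$a(x,y)=(x+1,y),\qquad b(x,y)=(x+y,y),\qquad c(x,y)=(x,x+y).$$
They define an action of $\SL_2(\Z)\ltimes\Z^2$. The other two are the identity outside the axis, and act on $\ell\simeq\Z$ by
$$\rho(v)=v+1,\qquad
\sigma(v)=\begin{cases}2v&\text{if }v>0,\\ v/2&\text{if $v\le0$ is even},\\ -v&\text{if $v<0$ is odd}.\end{cases}$$

An \emph{orthant} is a set $p+\N w_1+\dots+\N w_r\subset\Z^3$, where $r\ge0$ and the \emph{periods} $w_i$ are linearly independent. A set defined by finitely many integer linear inequalities and congruences is a finite disjoint union of orthants \cite{ES}. For each of the maps $a,b,c,\mathrm{id}$ on $C$, and each of the maps $\rho,\sigma,\mathrm{id}$ on $\ell$, fix a partition of $C$, respectively $\ell$, into finitely many orthants on which the map is affine. For the identity of $\ell$, we take $\{0\}$ as one of the orthants.

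The following partial bijections of $\Z^3$ will be called \emph{pieces}:
\begin{itemize}
\item the restrictions of these seven maps to their orthants, and the inverses of these restrictions;
\item the identity maps of the half-spaces $x<0$, $x>0$, $x\ge v$, $y<0$, $y>0$, $y\ge v$, and of their complements.
\end{itemize}
The complement of the domain of a piece is a union of domains of pieces. Let $e$ be the identity of~$\{0\}$.

The free product $P=\Z^2*\langle\rho\rangle$ acts transitively on $\Z^3$, where $\Z^2$ translates $(x,y)$. This action commutes with translation by $u$. So $F=\langle u\rangle\times P$ acts on $\Z^3$, and contains the translation group $\Z^3$. The \emph{degree} of an element of $F$ is its exponent in~$u$.

Let $\X=\Z^3\times\{1,2,3\}$, a union of three \emph{sheets}. The finitely presented group
$$\Delta=\langle u\rangle\times(\mathrm{Sym}(3)\ltimes P^3)$$
acts on $\X$. Here $u$ translates all sheets simultaneously, and the $i$th copy $P^{(i)}$ of $P$ acts on the $i$th sheet. For a piece $s$, let $\tau_s$ be the involution of $\X$ that exchanges $(p,1)$ and $(s(p),2)$ for all $p$ in the domain of $s$, and fixes all other points. For $i\ne j$, put $\tau_s^{ij}=\pi\tau_s\pi^{-1}$, where $\pi\in\mathrm{Sym}(3)$ sends $(1,2)$ to $(i,j)$.

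Let $\Gamma_0\subset\mathrm{Sym}(\X)$ be generated by $\Delta$ and the~$\tau_s$. The $\Delta$-conjugates of $\tau_e$ generate all finitely supported permutations. So $\Gamma_0$ is 2-transitive.

\subsection{Finite presentation}

\begin{prop}\label{prop:fp}
There is a finitely presented group $\Gamma$ with a surjection onto $\Gamma_0$, such that the stabilizer of $(0,1)\in\X$ in $\Gamma$ is finitely generated.
\end{prop}

A \emph{move} from a piece $s$ to a piece $s'$ is a pair $(g,h)$ of elements of $F$ of the same degree, such that $g\times h$ sends the graph of $s$ into the graph of~$s'$. We fix the following finite list of moves.
\begin{itemize}
\item[(M1)] Let $s$ be the identity of a half-space, written as $p+\N w_1+\dots+\N w_r$ with dependent vectors $w_i$. Take the move $(p,p)$ from $e$ to $s$, and the moves $(w_i,w_i)$ from $s$ to~$s$. If the half-space misses the axis, take also the move $(\rho,1)$ from $s$ to~$s$.
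\item[(M2)] Let $s$ be defined on an orthant $p+\N w_1+\dots+\N w_r$. Take a move in $P\times P$ from $e$ to $s$, sending $(0,0)$ to $(p,s(p))$. For each period $w$, let $w'=s(p+w)-s(p)$, and take the following move from $s$ to~$s$. If $s$ comes from a map on the cone, it preserves $v$, and we take $(w,w')$. If it comes from a map on the axis, then $w=ku$ and $w'=k'u$, and we take $(u^k,u^k\rho^{k'-k})$.
\end{itemize}
Every point of the graph of every piece is obtained from the point $(0,0)$ of the graph of $e$ by a succession of these moves. The cone and the axis have finite slices, so the moves attached to periods in (M2) have nonzero degree.

\begin{lem}\label{lem:E}
Let $E_0\subset\Gamma_0$ be generated by $Q=P^{(2)}P^{(3)}$, the transposition $(23)$, and all the elements $u^k\tau_s^{23}u^{-k}$, where $k\in\Z$ and $s$ is a piece. Then $E_0$ is finitely generated.
\end{lem}

\begin{proof}
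Write $\tau=\tau_s^{23}$. It suffices to show that the group $E_s$ generated by $Q$ and the $u^k\tau u^{-k}$ is finitely generated. If the domain of $s$ is a half-space or a point, each $u^k\tau u^{-k}$ is a $Q$-conjugate of $\tau$, and we are done.

For orthants we argue by induction on the number $r$ of periods, allowing also restrictions of pieces to faces. Let $s'$ be the restriction of $s$ to the face obtained by omitting $w_r$. Let $(g,h)$ be the move attached to $w_r$, and $k\ne0$ its degree. There is $q\in Q$ such that $u^kq$ acts as $g$ on the second sheet and as $h$ on the third. Then
$$(u^kq)\,\tau\,(u^kq)^{-1}=\tau\,\tau^{23}_{s'}.$$
Since $u$ commutes with $Q$, it follows that $E_s$ is generated by $E_{s'}$ and the elements $u^i\tau u^{-i}$ with $0\le i<|k|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fp}]
Choose $n$ such that the generators in Lemma~\ref{lem:E} with $|k|\le n$ suffice. Let $\Gamma$ be generated by $\Delta$ and symbols $\tau_s$, subject to the relations below. We define $\tau_s^{ij}$ as before, and let $E$ be the subgroup generated by $Q$, $(23)$ and the $u^k\tau_s^{23}u^{-k}$ with $|k|\le n$.
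\begin{itemize}
\item[(R1)] $\tau_s^2=1$ and $\tau_s^{21}=\tau_{s^{-1}}$.
\item[(R2)] Finitely many relations, valid in $\Gamma_0$, expressing that $u$ normalizes $E$ and that $P^{(1)}$ centralizes~$E$.
\item[(R3)] For each move $(g,h)$ from $s$ to $s'$ in the list, let $\delta\in\Delta$ be the element given by $g,h,h$ on the three sheets. Then $(\delta\tau_s^{12}\delta^{-1})\,\tau_{s'}^{12}$ commutes with $\delta\tau_s^{13}\delta^{-1}$.
\item[(R4)] $\tau_s^{12}$ commutes with $\tau_{s'}^{13}$ if $s$ and $s'$ have disjoint domains.
\end{itemize}
Relations (R3) and (R4) hold in $\Gamma_0$, because in each case the two permutations have disjoint supports. So $\Gamma$ is finitely presented and surjects onto~$\Gamma_0$.

Let $H\subset\Gamma$ be generated by $E$, $(12)\tau_e$ and $u^{-1}\rho^{(1)}$. It is finitely generated and fixes $(0,1)$. We construct a $\Gamma$-equivariant map $\X\to\Gamma/H$ sending $(0,1)$ to the base point~$o$. This will show that $H$ is the whole stabilizer.

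Identify $F$ with $\langle u\rangle\times P^{(1)}$, and put $Y=Fo\subset\Gamma/H$. By (R2), $E$ fixes $Y$ pointwise. For $\xi\in Y$, let $\xi_i=\pi\xi$, where $\pi\in\mathrm{Sym}(3)$ is any permutation with $\pi(1)=i$. Then $u\xi_i=(u\xi)_i$, and $g^{(i)}\xi_i=(g\xi)_i$ for $g\in P$. Moreover $\xi_i$ is fixed by $P^{(j)}$ and by all the $\tau_s^{jk}$, when $\{i,j,k\}=\{1,2,3\}$. For a piece $s$ put
$$G_s=\{(\xi,\eta)\in Y\times Y\mid\tau_s\xi_1=\eta_2\}.$$
By the definition of $H$, we have $(o,o)\in G_e$.

We claim that each move $(g,h)$ from $s$ to $s'$ in the list sends $G_s$ into~$G_{s'}$. Let $(\xi,\eta)\in G_s$, and put $\alpha=\delta\tau_s^{12}\delta^{-1}$ and $\beta=\delta\tau_s^{13}\delta^{-1}$. Then $\alpha$ exchanges $(g\xi)_1$ with $(h\eta)_2$, and $\beta$ exchanges $(g\xi)_1$ with $(h\eta)_3$. The element $\alpha\tau_{s'}$ fixes $(h\eta)_3$ and commutes with $\beta$, so it fixes $(g\xi)_1$. Hence $\tau_{s'}(g\xi)_1=(h\eta)_2$, as claimed.

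Define $\iota:\Z^3\to Y$ by $\iota(p)=p\cdot o$, where $p$ is viewed as a translation. We check that $\iota$ commutes with $\rho$, so that it is $F$-equivariant. On the axis this follows from $\rho o=uo$. If $p$ is not on the axis, it lies in a half-space missing the axis, whose identity map $s$ is a piece. By the claim and (M1), both $(\iota p,\iota p)$ and $(\rho\iota p,\iota p)$ belong to~$G_s$. Since $\tau_s$ is injective, $\rho\iota p=\iota p$.

Using all the moves, we now get $\tau_s(\iota p)_1=(\iota s(p))_2$ whenever $p$ is in the domain of a piece~$s$. Suppose instead that $p$ is not in this domain. Then $p$ is in the domain of a piece $s'$, disjoint from that of~$s$. The element $\tau_{s'}^{13}$ exchanges $(\iota p)_1$ with $(\iota s'(p))_3$, which $\tau_s$ fixes. By (R4), $\tau_s$ fixes $(\iota p)_1$. By (R1), it also fixes $(\iota p)_2$ when $p$ is not in the range of~$s$. Thus $(p,i)\mapsto(\iota p)_i$ commutes with all the generators of~$\Gamma$.
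\end{proof}

By the Rips construction \cite{Rips}, there is a finitely presented $C'(1/6)$ group $\Lambda$ that surjects onto $\Gamma$ with finitely generated kernel. It is hyperbolic and acts properly on a CAT(0) cube complex \cite{Wise}, so it is Haagerup \cite{NR}. It acts 2-transitively on $\X$, and the stabilizer of $(0,1)$ has a finite generating set $h_1,\dots,h_m$. Put
$$A=(\Z/2\Z)^{(\X)},\qquad W=\Lambda\ltimes A.$$
Let $\lambda\in\Lambda$ move $(0,1)$. As in \cite{C2}, 2-transitivity gives the finite presentation
$$W=\langle\Lambda,t\mid t^2,\ [t,h_1],\dots,[t,h_m],\ [t,\lambda t\lambda^{-1}]\rangle.$$
This proves (1) of Theorem~\ref{thm:fp}. From now on we identify $\widehat A$ with $\{\pm1\}^\X$.

\subsection{Failure of the Haagerup Property}

For $k\ge1$ let $V_k=\{2^k,\dots,2^{k+1}-1\}$, and define a function on $\{\pm1\}^{\Z^3}$ by
$$D_k(\omega)=2^{-k}\sum_{v\in V_k}\omega(v,0,0).$$
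For an $a$-invariant measure, these averages can be recovered without looking at the axis.

\begin{lem}\label{lem:proxy}
There are functions $D'_k$, depending only on coordinates outside the axis, and a summable sequence $(\delta_k)$, such that $\int|D_k-D'_k|\,d\mu\le\delta_k$ for every $a$-invariant probability measure $\mu$ on $\{\pm1\}^{\Z^3}$.
\end{lem}

\begin{proof}
Put $L=(k^4)!$ and $\omega_v=\omega(v,0,0)$. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the $a^L$-invariant functions. Since $\omega_v$ is $a^v$-invariant, $(1-\Pi)\omega_v$ is a sum of eigenvectors of $a$ whose eigenvalues $\zeta$ satisfy $\zeta^v=1$ and $\zeta^L\ne1$. So $(1-\Pi)\omega_v$ and $(1-\Pi)\omega_{v'}$ are orthogonal unless $\gcd(v,v')>k^4$. The proportion of multiples of $d$ in $V_k$ is at most $2/d$. Hence
$$\|D_k-\Pi D_k\|_2^2\le\sum_{d>k^4}\frac4{d^2}\le\frac4{k^4}.$$

The function $\Pi\omega_v$ is the average of $\omega(v,x,0)$ over the subgroup generated by $L$ in $\Z/v\Z$. This subgroup has order $v/\gcd(v,L)$. Let $D'_k$ be obtained from $\Pi D_k$ by deleting the terms with $x=0$. Then
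$$|\Pi D_k-D'_k|\le4^{-k}\sum_{v\in V_k}\gcd(v,L)\le2^{1-k}\,\#\{d<2^{k+1}\mid d\text{ divides }L\}.$$
The last cardinality is at most
$$\sum_{d\mid L}\Bigl(\frac{2^{k+1}}d\Bigr)^{7/8}\le2^{7(k+1)/8}\prod_{p\le k^4\text{ prime}}(1-p^{-7/8})^{-1}=2^{7k/8}e^{O(\sqrt k)}.$$
Both errors are summable in~$k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}(2)]
Take an admissible sequence on $\{\pm1\}^\X$, and let $\mu_i$ be its marginals on the first sheet. We show that $\int D_k\,d\mu_i\to1$ as $i\to\infty$, uniformly in~$k$. This excludes the Haagerup Property: for the sequence given by Lemma~\ref{lem:dual}(2), the integral would tend to 0 as $k\to\infty$, for each fixed~$i$.

Let $g$ be one of $a,b,c,\rho,\sigma$. Apply the involutions $\tau_s$ for the pieces making up $g$, then those for the pieces making up the identity of $C$, respectively $\ell$. The resulting element of $\Gamma_0$ preserves the first sheet and acts on it as~$g$. Therefore $\|g\mu_i-\mu_i\|\to0$.

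The pair $(\SL_2(\Z)\ltimes\Z^2,\Z^2)$ has relative Property~(T) \cite{Bur}, so almost invariant vectors are close to $\Z^2$-invariant ones. Apply this to the square roots of the densities of the $\mu_i$ with respect to a quasi-invariant measure. We obtain $a$-invariant probability measures $\mu_i'$ with $\|\mu_i-\mu'_i\|\to0$. Put $\Theta_n=\sum_{k\ge n}|D_k-D'_k|$ and $\eps_n=\sum_{k\ge n}\delta_k$. By Lemma~\ref{lem:proxy},
\begin{equation}\label{eq:Theta}
\limsup_i\int\min(2,\Theta_n)\,d\mu_i\le\eps_n.
\end{equation}

For $v>0$ we have $\sigma(v)=2v$ and $\rho\sigma(v)=2v+1$. Thus
$$D_{k+1}(\omega)=\tfrac12\bigl(D_k(\omega\circ\sigma)+D_k(\omega\circ\rho\sigma)\bigr).$$
On the other hand $D'_k$ takes the same value at $\omega$, $\omega\circ\sigma$ and $\omega\circ\rho\sigma$. Summing over consecutive indices gives
$$|D_k(\omega)-D_n(\omega)|\le\Theta_n(\omega)+\Theta_n(\omega\circ\sigma)+\Theta_n(\omega\circ\rho\sigma)\qquad(k\ge n).$$
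The left side is also at most~2. By (\ref{eq:Theta}) and asymptotic invariance under $\rho$ and $\sigma$, we get
$$\limsup_i\,\sup_{k\ge n}\int|D_k-D_n|\,d\mu_i\le3\eps_n.$$
Finally $\eps_n\to0$, and $\int D_k\,d\mu_i\to1$ for each fixed $k$. So the convergence is uniform.
\end{proof}

\subsection{Subsets with relative Property (T)}

For a permutation $g$ of a set and a real function $f$ on it, put
$$\mathcal E_g(f)=\sum_\xi|f(g\xi)-f(\xi)|^2.$$
The square root of this energy is subadditive in~$g$. Functions on $\Z^3$ are viewed as functions on $\X$ that do not depend on the sheet.

The graph defined by $\rho$ and $\sigma$ on $\Z$ resembles the hyperbolic plane. The functions in the next lemma imitate a logarithmic pole at a point of its boundary.

\begin{lem}\label{lem:axis}
For each integer $V\ge2$ there is $\phi_V:\Z\to[0,1]$ with $\phi_V(0)=0$ and $\phi_V(\pm V)=1$, such that $\mathcal E_\rho(\phi_V)+\mathcal E_\sigma(\phi_V)=O(1/\log V)$.
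\end{lem}

\begin{proof}
Put $r(0)=1$ and, for $v\ne0$,
$$r(v)=\operatorname{dist}\bigl(\log_2(|v|/V),\Z\bigr)+1/|v|.$$
Let $\phi_V(v)$ be $\log(1/r(v))/\log V$, truncated to the interval $[0,1]$. It has the required values at $0$ and $\pm V$.

Let $g\in\{\rho,\sigma\}$. The terms of the energy with $|v|\le1$ contribute $O(1/\log^2V)$. For $|v|\ge2$ we have $|v|/2\le|gv|\le2|v|$ and $|r(gv)-r(v)|=O(1/|v|)$. Since $r(v)\ge1/|v|$, the ratio $r(gv)/r(v)$ is bounded above and below. Therefore
$$|\phi_V(gv)-\phi_V(v)|=O\Bigl(\frac1{|v|\,r(v)\log V}\Bigr).$$
Group the integers $v$ according to the conditions $2^{-m}<r(v)\le2^{1-m}$ and $2^k\le|v|<2^{k+1}$. Such a group is empty unless $m\ge0$ and $k\ge m-2$, and it has $O(2^{k-m})$ elements. So it contributes $O(2^{m-k}/\log^2V)$ to the energy. Summing over $k$ gives $O(1/\log^2V)$ for each~$m$. Because of the truncation, only $m\le\log_2V+O(1)$ contribute.
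\end{proof}

Let $\Sigma\subset\Gamma_0$ consist of the $\tau_s$, the elements of $\mathrm{Sym}(3)$, and the standard generators of the groups $P^{(i)}$. Thus $\Sigma\cup\{u\}$ generates~$\Gamma_0$. For a function $f$ on $\Z^3$, write $f^k(p)=f(p+ku)$.

\begin{lem}\label{lem:energy}
Let $p_n\to\infty$ in $\Z^3$. After passing to a subsequence, there are functions $f_n:\Z^3\to[0,1]$ such that, for all $k\in\Z$ and $g\in\Sigma$,
$$f_n^k(0)\to0,\qquad f_n^k(p_n)\to1,\qquad\mathcal E_g(f_n^k)\to0.$$
\end{lem}

\begin{proof}
Write $p_n=(v_n,x_n,y_n)$. Suppose first that $|v_n|\to\infty$, and take $f_n(v,x,y)=\phi_{|v_n|}(v)$. The first two limits follow from $\mathcal E_\rho(\phi_{|v_n|})\to0$. An element of $\Sigma$ changes the coordinate $v$ only at points of the axis, and does so by $\rho^{\pm1}$ or $\sigma^{\pm1}$. So $\mathcal E_g(f_n^k)$ is at most twice the sum of the energies of $\phi_{|v_n|}$ for $\rho$ and for $\rho^k\sigma\rho^{-k}$. These tend to 0, by Lemma~\ref{lem:axis} and subadditivity.

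Otherwise we may suppose that $(v_n)$ is bounded, so that $(x_n,y_n)\to\infty$. Since $\Z^2$ is recurrent, there are functions $h_n:\Z^2\to[0,1]$ with Dirichlet energy $\eta_n\to0$, equal to 1 at $(x_n,y_n)$ and vanishing on $[-r_n,r_n]^2$, where $r_n\to\infty$. Choose $R_n\to\infty$ with $R_n\le r_n/2$ and $R_n\eta_n\to0$. Put $f_n(v,x,y)=h_n(x,y)$ if $|v|\le R_n$, and $f_n=0$ elsewhere. For fixed $k$ and large $n$, we have $f_n^k(p_n)=1$, and $f_n^k$ vanishes on $C\cup\ell$. Only the translations of $(x,y)$ then have nonzero energy, and it is $O(R_n\eta_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}(3)]
Suppose that $(W,X)$ has relative Property~(T), with $X$ infinite. The image of $X$ in the Haagerup group $\Lambda$ is finite. After passing to an infinite subset and translating, we may suppose that $X\subset A$. By Lemma~\ref{lem:dual}, $X$ is rigid. Choose $z_n\in X$ whose support contains a point $(p_n,i_n)$ with $p_n\to\infty$, and let $f_n$ be as in Lemma~\ref{lem:energy}.

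For $f:\Z^3\to[0,1]$, let $\beta(f)$ be the product measure on $\{\pm1\}^\X$ for which the coordinate $(p,i)$ equals $-1$ with probability $\sin^2(\pi f(p)/4)$. This coordinate has mean $\cos(\pi f(p)/2)$. The Hellinger affinity of $\beta(f)$ and $g\beta(f)$ is
$$\prod_{\xi\in\X}\cos\Bigl(\frac\pi4\bigl(f(g\xi)-f(\xi)\bigr)\Bigr)\ge1-\frac{\pi^2}{32}\,\mathcal E_g(f).$$
Hence $\|g\beta(f)-\beta(f)\|\to0$ as $\mathcal E_g(f)\to0$. To deal with the remaining generator $u$, we average and put
$$\mu_{n,R}=\frac1{2R+1}\sum_{|k|\le R}\beta(f_n^k).$$
Then $\|u\mu_{n,R}-\mu_{n,R}\|\le2/(2R+1)$. For fixed $R$, as $n\to\infty$, Lemma~\ref{lem:energy} gives the following:
\begin{itemize}
\item $\|g\mu_{n,R}-\mu_{n,R}\|\to0$ for all $g\in\Sigma$;
\item the mean of the coordinate $(0,1)$ tends to~1;
\item $0\le\widehat{\mu_{n,R}}(z_n)\le\max_{|k|\le R}\cos(\pi f_n^k(p_n)/2)\to0$.
\end{itemize}
Let $n=n(R)$ grow fast enough. The measures $\mu_{n(R),R}$ are then asymptotically $\Lambda$-invariant. By transitivity, the mean of every coordinate tends to~1. So they form an admissible sequence whose Fourier transforms tend to 0 along $z_{n(R)}\in X$. This contradicts the rigidity of~$X$.
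\end{proof}

\end{document}
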